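\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cro}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\tx}{\tilde x}
\newcommand{\tz}{\tilde z}
\newcommand{\ttau}{\tilde\tau}
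\newcommand{\ttheta}{\tilde\theta}
\newcommand{\tomega}{\tilde\omega}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Fluctuations of diffusions in spatial interaction]{A short proof of the phase transition for the fluctuations of diffusions in spatial interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interacting diffusions, singular spatial weights, fluctuations, synchronous coupling, degenerate $U$-statistics}

\begin{abstract}
We study disordered diffusions on a periodic lattice whose interaction decays as the power $-\alpha$ of the distance. Lu\c con and Stannat proved that the empirical measure has Gaussian fluctuations of size $N^{-1/2}$ for $\alpha<\frac12$, and deterministic fluctuations of size $N^{\alpha-1}$ for $\frac12<\alpha<1$. We derive both theorems from one estimate at fixed time, obtained by a Taylor expansion around independent particles. It expresses their auxiliary two-particle process through the ordinary fluctuation process and an explicit diagonal term. For $\alpha>\frac12$, the argument also yields a closed equation for the limit and removes the compactness assumptions.

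2020 \textit{Mathematics Subject Classification: 60F05, 60H15, 60K35.}
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the fluctuation theorems of Lu\c con and Stannat \cite{LS16} for the particle system
\begin{equation}\label{eq:system}
\dd\theta_{i,t}=c(\theta_{i,t},\omega_i)\dd t+\frac1{2N}\sum_{j\in\Lambda_N}\Psi(x_i,x_j)\Gamma(\theta_{i,t},\omega_i,\theta_{j,t},\omega_j)\dd t+\dd B_{i,t},\quad t\in[0,T].
\end{equation}
Here $i\in\Lambda_N:=\bbZ/2N\bbZ$, and the site $x_i:=\frac i{2N}$ lies on the circle $\bbS:=\bbR/\bbZ$. With $d$ the distance on $\bbS$ and $\alpha\in[0,1)$, the spatial weight is
\[
\Psi(x,y):=d(x,y)^{-\alpha}\ \text{ for }x\neq y,\qquad\Psi(x,x):=0.
\]
The state $\theta_i$ belongs to $\bbX$, which is $\bbR^m$ or the torus $(\bbR/2\pi\bbZ)^m$, and the disorder $\omega_i$ belongs to $\bbY:=\bbR^n$. The initial states $\theta_{i,0}$ (of law $\zeta$), the variables $\omega_i$ (of law $\mu$) and the Brownian motions $B_i$ are all independent. We write $z=(\theta,\omega)$ and $\tau=(z,x)$, so that particle $i$ is described by $\tau_{i,t}=(z_{i,t},x_i)=(\theta_{i,t},\omega_i,x_i)$.

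\subsection{Large population behavior}
\subsubsection{The McKean-Vlasov limit}
The integral $\sigma:=\int_\bbS\Psi(x,y)\dd y=\frac{2^\alpha}{1-\alpha}$ is the same for all $x$. The nonlinear process $\bar z_t=(\bar\theta_t,\omega)$ starts with law $\zeta\otimes\mu$ and solves
\begin{equation}\label{eq:nonlin}
\dd\bar\theta_t=v_t(\bar z_t)\dd t+\dd B_t,\qquad v_t:=c+\sigma\bar\Gamma_t,\qquad\bar\Gamma_t(z):=\int\Gamma(z,\tz)\,\xi_t(\mathrm d\tz),
\end{equation}
where $\xi_t$ is the law of $\bar z_t$. This equation contains no singularity, and under the assumptions below it is well posed by the usual fixed point argument \cite{Sznitman}. The limit of the empirical measure $\nu_{N,t}:=\frac1{2N}\sum_i\delta_{\tau_{i,t}}$ is $\nu_t:=\xi_t(\mathrm dz)\dd x$, see \cite{LS14,LS16}.

\subsubsection{Fluctuations around the limit}
As in the theorems of \cite{LS16}, we take $\alpha\ne\frac12$. Set
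\[
\eta_{N,t}:=a_N(\nu_{N,t}-\nu_t),\qquad a_N:=\min(N^{1/2},N^{1-\alpha}).
\]
By \cite[Theorems~2.7 and~2.8]{LS16}, $\eta_N$ has a Gaussian limit when $\alpha<\frac12$ and a deterministic limit when $\alpha>\frac12$. (Statement numbers refer to the arXiv version.)

The equation satisfied by $\eta_N$ involves a two-particle process $\cH_N$, which carries the singular weight. In \cite{LS16}, this process is a second unknown, with its own semimartingale decomposition, remainder terms, initial limit and martingale limit. We show instead that, at each fixed time, $\cH_N$ is an explicit affine function of $\eta_N$ up to an error of order $1/a_N$ (Proposition~\ref{prop:closure}). Both regimes then reduce to one linear equation. Uniqueness for this equation follows from Gronwall's lemma on each spatial Fourier mode, with no estimate on densities or heat kernels.

\subsubsection{Existing literature}
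The process $\cH_N$, the limiting equations, the expansion of the Riemann sum of $\Psi$ and the coupling rate $1/a_N$ are due to Lu\c con and Stannat. They also trace the scale $N^{1-\alpha}$ to the quadratic term that we estimate \cite[Section~2.1.2]{LS16}. For $\alpha<\frac12$ they prove the limiting form of Proposition~\ref{prop:closure} by a dynamical argument \cite[Proposition~4.9]{LS16}, whose algebra reappears in Section~\ref{sec:super}. We prove here all the estimates that we use.

Shkolnikov and Yeung \cite{SY} recently obtained a central limit theorem for general interaction matrices, building on the entropy bounds of \cite{LYZ}. It recovers the case $\alpha<\frac12$ for the $\theta$-marginal, without disorder and for initial laws satisfying a transport inequality. It does not cover $\alpha>\frac12$. For random graphs, a hierarchy of auxiliary processes is studied in \cite{CLP}.

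Our tools are classical. The coupling is that of \cite{Sznitman}. The weighted spaces and the scheme of tightness, identification and uniqueness come from \cite{FM}. Double centering of a kernel goes back to Hoeffding \cite{Hoeffding}, and the resulting cancellations are used for mean-field fluctuations in \cite{ST,WZZ}, among others. Tightness is reduced to real processes in the spirit of \cite{Mitoma}, and uniqueness uses the backward equation as in \cite{JM,LS16}.

\subsubsection{Outline of the paper}
Section~\ref{sec:main} contains the statements and compares them with those of \cite{LS16}. Tightness is proved in Section~\ref{sec:tight} and convergence in Section~\ref{sec:conv}. Two proofs, including that of the fixed-time estimate, are deferred to Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}
Throughout, $f$ is a function of $\tau$ and $g$ is a function of $(\tau,\ttau)$. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable, and $\cC_b^k$ for the functions with bounded continuous derivatives up to order $k$. Constants $C$ do not depend on $N$, on indices, on times or on test functions.

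\subsection{Decomposition of the fluctuation process}
Define
\begin{align*}
L_tf&:=\tfrac12\Delta_\theta f+v_t\cdot\nabla_\theta f,\qquad\qquad\Phi f(\tau,\ttau):=\nabla_\theta f(\tau)\cdot\Gamma(z,\tz),\\
\Pi_tg(\ttau)&:=\int\Psi(x,\tx)g(\tau,\ttau)\,\nu_t(\mathrm d\tau)=\iint\Psi(y,0)\,g(z,\tx+y,\ttau)\,\xi_t(\mathrm dz)\dd y,\\
\cro{D_t}{g}&:=\iiint g(z,x,\tz,x)\,\xi_t(\mathrm dz)\,\xi_t(\mathrm d\tz)\dd x.
\end{align*}
The second expression for $\Pi_tg$ shows that it is as smooth as $g$. Let $\sA_tg$ be the sum of $L_t$ applied to $g$ in the variable $\tau$ and of $L_t$ applied in the variable $\ttau$. For $g\in\cC_c^\infty$, It\^o's formula for \eqref{eq:nonlin} gives
\begin{equation}\label{eq:intertwine}
(\partial_t+L_t)\Pi_tg=\Pi_t\sA_tg,\qquad\partial_t\cro{D_t}{g}=\cro{D_t}{\sA_tg}.
\end{equation}
The two-particle process of \cite{LS16} is
\[
\cro{\cH_{N,t}}{g}:=a_N\cro{\nu_{N,t}\otimes(\nu_{N,t}-\nu_t)}{\Psi g}.
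\]
The drift of $\theta_i$ equals $v_t(z_{i,t})+\int\Psi(x_i,\tx)\Gamma(z_{i,t},\tz)(\nu_{N,t}-\nu_t)(\mathrm d\ttau)$. Hence, by It\^o's formula, for $f\in\cC_c^\infty$,
\begin{equation}\label{eq:ito}
\cro{\eta_{N,t}}{f}=\cro{\eta_{N,0}}{f}+\int_0^t\big(\cro{\eta_{N,s}}{L_sf}+\cro{\cH_{N,s}}{\Phi f}\big)\dd s+\cM_{N,t}f,
\end{equation}
where $\cM_{N,t}f:=\frac{a_N}{2N}\sum_i\int_0^t\nabla_\theta f(\tau_{i,s})\cdot\mathrm dB_{i,s}$.

\subsection{Spaces and assumptions}
Let $P:=m+n+1$ and $q:=2(P+2)$, and fix $\kappa>m$ and $\lambda>n$. The Hilbert spaces $\bV$ (functions of $\tau$) and $\bW$ (functions of $(\tau,\ttau)$) are the completions of $\cC_c^\infty$ for the norm $\big(\sum_{|a|\le q}\int|\partial^a\cdot|^2w^{-2}\big)^{1/2}$, with respective weights
\[
w=1+|\theta|^\kappa+|\omega|^\lambda\qquad\text{and}\qquad w=(1+|\theta|^\kappa+|\ttheta|^\kappa)(1+|\omega|^\lambda+|\tomega|^\lambda).
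\]
On the torus, we lift the equations to $\bbR^m$, use periodic test functions, and replace $|\theta|$ and $|\ttheta|$ by $0$ in all weights. By Sobolev's inequality, a signed measure that integrates $w$ belongs to the dual space $\bV'$ or $\bW'$. Since $w^{-2}$ is integrable, dominated convergence gives:
\begin{itemize}
\item[(D)] A bounded sequence in $\cC_b^q$ whose derivatives of order at most $q$ converge pointwise also converges in $\bV$ or $\bW$. In particular, by truncation and mollification, these spaces contain $\cC_b^q$.
\end{itemize}
Fix $\iota\ge1$ and put
\[
\rho(z):=(1+|\theta|)^{\kappa+\frac{m+1}2}(1+|\omega|)^{\lambda+\frac{n+1}2},\qquad\rho_+(z):=(1+|\omega|)^\iota\rho(z).
\]
The following assumptions are in force in the whole paper.
\begin{itemize}
\item[(A1)] $c$ is of class $\cC^{q+2}$, $|\partial^ac(z)|\le C(1+|\omega|)^\iota$ for $|a|\le q+2$, and
\[
(\theta-\theta')\cdot(c(\theta,\omega)-c(\theta',\omega))\le C|\theta-\theta'|^2.
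\]
\item[(A2)] $\Gamma\in\cC_b^{q+2}$.
\item[(A3)] $\sup_{t\le T}\int\rho_+^{p_0}\dd\xi_t<\infty$ for some $p_0>4$.
\end{itemize}
We fix $p\in(4,p_0)$. Estimates are expressed in the norms
\[
|f|_k:=\max_{|a|\le k}\sup\frac{|\partial^af(\tau)|}{\rho(z)},\qquad|g|_k:=\max_{|a|\le k}\sup\frac{|\partial^ag(\tau,\ttau)|}{\rho(z)\rho(\tz)},
\]
and in the smaller norm $|f|_k^+$, defined with $\rho_+$ in place of $\rho$. The assumptions give at once, for $k\le3$,
\begin{equation}\label{eq:ops}
|L_tf|_1^++|\Phi f|_2\le C|f|_3,\qquad|\Pi_tg|_k\le C|g|_k,\qquad|\cro{D_t}{g}|\le C|g|_0.
\end{equation}

\subsection{An estimate on the two-particle process}
Set $\psi_{ij}:=\frac1{2N}\Psi(x_i,x_j)$. The row sum $\sigma_N:=\sum_j\psi_{ij}$ does not depend on $i$. Let
\[
b_N:=a_N(\sigma_N-\sigma),\qquad\chi(\alpha):=2^\alpha\zeta_{\mathrm R}(\alpha)<0,
\]
where $\zeta_{\mathrm R}$ is Riemann's zeta function. By Lemma~\ref{lem:Psi} below, $b_N$ converges to $b:=0$ if $\alpha<\frac12$, and to $b:=\chi(\alpha)$ if $\alpha>\frac12$.

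\begin{proposition}\label{prop:closure}
For all $g\in\cC_b^2$, $N\ge1$ and $t\le T$,
\begin{equation}\label{eq:closure}
\big\|\cro{\cH_{N,t}}{g}-\cro{\eta_{N,t}}{\Pi_tg}-b_N\cro{D_t}{g}\big\|_p\le\frac{C|g|_2}{a_N}.
\end{equation}
\end{proposition}
The proof, in Section~\ref{sec:closure}, uses only Lemmas~\ref{lem:Psi}--\ref{lem:linear}.

\subsection{Fluctuation results}
The operators in the limiting equations of \cite{LS16} are
\[
\cL_t:=L_t+\Pi_t\Phi,\qquad\sL_t:=\sA_t+\Phi\Pi_t.
\]
A solution means a continuous path in $\bV'$ (or $\bV'\times\bW'$) that satisfies the equation against all test functions in $\cC_c^\infty$. All pairings make sense by (D).

\subsubsection{The subcritical case}
\begin{theorem}\label{th:sub}
Let $\alpha<\frac12$. Then $\eta_N$ converges in law in $\cC([0,T],\bV')$ to the solution of
\begin{equation}\label{eq:sub}
\eta_t=\eta_0+\int_0^t\cL_s^*\eta_s\dd s+\cM_t.
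\end{equation}
The initial value $\eta_0$ and the martingale $\cM$ are independent, centered and Gaussian, with
\begin{equation}\label{eq:cov}
\begin{split}
\bE\big[\cro{\eta_0}{f_1}\cro{\eta_0}{f_2}\big]&=\frac12\int_\bbS\operatorname{Cov}_{\xi_0}\big(f_1(\cdot,x),f_2(\cdot,x)\big)\dd x,\\
\bE\big[\cM_sf_1\,\cM_tf_2\big]&=\frac12\int_0^{s\wedge t}\cro{\nu_u}{\nabla_\theta f_1\cdot\nabla_\theta f_2}\dd u.
\end{split}
\end{equation}
The solution is unique, pathwise and in law.
\end{theorem}

\subsubsection{The supercritical case}
\begin{theorem}\label{th:super}
Let $\alpha>\frac12$. Then $(\eta_N,\cH_N)$ converges in probability in $\cC([0,T],\bV'\times\bW')$ to the unique solution of
\begin{equation}\label{eq:super}
\eta_t=\int_0^t(L_s^*\eta_s+\Phi^*\cH_s)\dd s,\qquad\cH_t=\chi(\alpha)D_0+\int_0^t\sL_s^*\cH_s\dd s.
\end{equation}
Moreover, $\cH_t=\Pi_t^*\eta_t+\chi(\alpha)D_t$ on $\cC_b^q$, and $\eta$ is the unique solution of
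\begin{equation}\label{eq:closed}
\eta_t=\int_0^t\big(\cL_s^*\eta_s+\chi(\alpha)\Phi^*D_s\big)\dd s.
\end{equation}
\end{theorem}

\subsubsection{Comparison with the original statements}
The exponents used in \cite{LS16} are
\begin{equation}\label{eq:exponents}
\gamma:=\max(P,\lfloor n/2\rfloor+\iota)+1,\qquad\kappa=m+1+\gamma,\qquad\lambda=n+2\iota+1+\gamma.
\end{equation}
For these, $\bV'$ and $\bW'$ are the spaces $\bV^{\underline\kappa+\gamma,\underline\iota+\gamma}_{-2(P+2)}$ and $\bW^{\underline\kappa+\gamma,\underline\iota+\gamma}_{-2(P+2)}$ of that paper. Its hypotheses contain (A1) and (A2), and its limit $\nu$ is specified in \cite[Proposition~2.5]{LS16} as the McKean-Vlasov solution satisfying
\begin{equation}\label{eq:LSmoments}
\sup_{t\le T}\int\big(|\theta|^{8(\kappa+\gamma)}+|\omega|^{8(\lambda+\gamma)}\big)\dd\nu_t<\infty.
\end{equation}

\begin{proposition}\label{prop:compare}
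For the exponents \eqref{eq:exponents}, the bound \eqref{eq:LSmoments} implies \textup{(A3)}. Moreover, \eqref{eq:sub} and \eqref{eq:super} hold with Bochner integrals in the duals of the spaces $\bV_0$ and $\bW_0$ obtained by replacing $(q,\kappa,\lambda)$ with $(3(P+2),\kappa-\gamma,\lambda-\gamma)$.
\end{proposition}

This is checked in Section~\ref{sec:compare}. Thus Theorems~\ref{th:sub} and~\ref{th:super} contain Theorems~2.7 and~2.8 of \cite{LS16}. The latter assumes that $\mu$ has compact support and that $\bbX$ is compact, so that (A3) is automatic and the weights are immaterial. (As \eqref{eq:system} has no boundary condition, we read compact as periodic, in line with the Kuramoto example given there.) We need neither this compactness, nor the density of $\zeta$ and the integrability of $\Gamma$ assumed in \cite{LS16}.

\begin{remark}
Since $|\bar\theta_t|\le|\bar\theta_0|+C(1+|\omega|)^\iota+|B_t|$, \textup{(A3)} holds whenever $\zeta$ and $\mu$ have enough moments. In \cite{LS16}, \eqref{eq:LSmoments} is presented as a consequence of the same bound at $t=0$. The initial bound does give \textup{(A3)} if $\iota=1$, if $c$ is bounded, or on the torus. For large $\iota$, however, a condition at positive times has to be regarded as part of the statement. Take $m=n=1$, $\Gamma=0$, $c=\omega^{100}$, $\iota=100$, $\zeta$ Gaussian, and $\mu$ with density proportional to $(1+|\omega|)^{-3300}$. The initial bound holds, as $8(\lambda+\gamma)=3232$. Yet $\theta^{34}\in\bV$ has infinite $\nu_t$-integral for $t>0$, so $\eta_{N,t}$ does not even belong to $\bV'$.
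\end{remark}

\section{Tightness results}\label{sec:tight}
\subsection{Estimates on $\Psi$}
Let $\ell$ be the Lebesgue measure on $\bbS$ and $\ell_N:=\frac1{2N}\sum_i\delta_{x_i}$.

\begin{lemma}\label{lem:Psi}
One has $b_N\to b$ and $\sum_j\psi_{ij}^2\le Ca_N^{-2}$. For every Lipschitz function $\varphi$ on $\bbS$,
\begin{equation}\label{eq:quadrature}
\Big|\int\Psi(x_i,y)\varphi(y)\,(\ell_N-\ell)(\mathrm dy)-(\sigma_N-\sigma)\varphi(x_i)\Big|\le\frac{\sigma\Lip(\varphi)}N.
\end{equation}
\end{lemma}
\begin{proof}
The Euler-Maclaurin formula gives
\[
\sigma_N=2^\alpha N^{\alpha-1}\Big(\sum_{k=1}^Nk^{-\alpha}-\tfrac12N^{-\alpha}\Big)=\sigma+\chi(\alpha)N^{\alpha-1}+O(N^{-2}),
\]
so $b_N\to b$. Next, $\sum_j\psi_{ij}^2\le CN^{2\alpha-2}\sum_{k\le N}k^{-2\alpha}\le Ca_N^{-2}$. Finally, the left side of \eqref{eq:quadrature} is $|\int F\dd(\ell_N-\ell)|$ for $F(y):=\Psi(x_i,y)(\varphi(y)-\varphi(x_i))$. This function is continuous, and locally Lipschitz away from $x_i$ with $|F'|\le2\Lip(\varphi)\Psi(x_i,\cdot)$. Its total variation is therefore at most $2\sigma\Lip(\varphi)$. The error of a Riemann sum is at most the total variation times the mesh $\frac1{2N}$.
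\end{proof}

\subsection{Coupling with the nonlinear process}
For martingale differences $X_j$ and $r\ge2$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{eq:burk}
\Big\|\sum_jX_j\Big\|_r\le C_r\Big(\sum_j\|X_j\|_r^2\Big)^{1/2}.
\end{equation}
Let $\bar z_i=(\bar\theta_i,\omega_i)$ solve \eqref{eq:nonlin} with data $(\theta_{i,0},\omega_i,B_i)$. These processes are independent. Put $\bar\tau_i:=(\bar z_i,x_i)$ and $e_i:=\theta_i-\bar\theta_i$. We omit the time index when it is fixed.

\begin{lemma}\label{lem:coupling}
One has $|e_{i,t}|\le C$ almost surely, and $\|e_{i,t}\|_r\le C_r/a_N$ for all $r\in[2,\infty)$.
\end{lemma}
\begin{proof}
The noises cancel, and $\dot e_i=c(z_i)-c(\bar z_i)+F_i$ with
\[
F_i=\sum_j\psi_{ij}\big(\Gamma(z_i,z_j)-\Gamma(\bar z_i,\bar z_j)\big)+\sum_j\psi_{ij}\big(\Gamma(\bar z_i,\bar z_j)-\bar\Gamma(\bar z_i)\big)+(\sigma_N-\sigma)\bar\Gamma(\bar z_i).
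\]
By (A1), $|e_{i,t}|\le C\int_0^t|F_{i,s}|\dd s$, and $F_i$ is bounded. Given $\bar z_i$, the terms of the second sum are independent and centered (recall that $\psi_{ii}=0$). So \eqref{eq:burk} and Lemma~\ref{lem:Psi} yield $\|F_i\|_r\le C\max_j\|e_j\|_r+C_r/a_N$. Apply Gronwall's lemma to $\max_i\|e_{i,t}\|_r$.
\end{proof}

Since $e_i$ is bounded, $\rho_+\le C\rho_i$ on the segment $[\bar z_i,z_i]$, where $\rho_i:=\rho_+(\bar z_i)$. By (A3) and independence,
\begin{equation}\label{eq:rho}
\|\rho_i\|_{p_0}+\|\rho_i\rho_j\|_{p_0}\le C\qquad(i\ne j).
\end{equation}
Split $\nu_{N,t}-\nu_t$ into a random and a deterministic part:
\[
U_t:=\nu_{N,t}-\xi_t\otimes\ell_N,\qquad J_t:=\xi_t\otimes(\ell_N-\ell).
\]

\begin{lemma}\label{lem:linear}
For $f\in\cC_b^1$, one has $|\cro{J_t}{f}|\le C|f|_1^+/N$ and $\|\cro{U_t}{f}\|_p\le C|f|_1^+/a_N$. In particular, $\|\cro{\eta_{N,t}}{f}\|_p\le C|f|_1^+$.
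\end{lemma}
\begin{proof}
The first quantity is the error of a Riemann sum for a Lipschitz function. For the second, write
\[
\cro{U}{f}=\frac1{2N}\sum_i\big(f(\tau_i)-f(\bar\tau_i)\big)+\frac1{2N}\sum_i\big(f(\bar\tau_i)-\bE f(\bar\tau_i)\big).
\]
The terms of the first sum are at most $C|f|_1^+\rho_i|e_i|$, and $\|\rho_ie_i\|_p\le C/a_N$ by H\"older's inequality, since $p<p_0$. The second average has $L^p$ norm at most $C|f|_1^+N^{-1/2}$ by \eqref{eq:burk}.
\end{proof}

\subsection{Tightness criterion}
\begin{lemma}\label{lem:criterion}
Let $\bH$ be $\bV$ or $\bW$. Let $Y_N(f)$ be continuous real processes, linear in $f\in\cC_c^\infty$, such that
\[
\|Y_{N,0}(f)\|_p\le C|f|_3,\qquad\|Y_{N,t}(f)-Y_{N,s}(f)\|_p\le C|f|_3\,|t-s|^{1/4}.
\]
Then the $Y_N$ define a tight sequence in $\cC([0,T],\bH')$.
\end{lemma}
\begin{proof}
Take an orthonormal basis $(f_k)$ of $\bH$ in $\cC_c^\infty$. We first show that $\sum_k|f_k|_3^2<\infty$. Cover the underlying space, of dimension $d_0\le2P$, by unit lattice cubes $Q$ (finitely many in the periodic directions). Let $w_Q$ and $\rho_Q$ be the values at the center of $Q$ of the weights of $\bH$ and of $|\cdot|_3$. Multiply $f$ by a translate of a fixed cutoff equal to $1$ on $Q$, and let $\hat f(l)$, $l\in\bbZ^{d_0}$, be the Fourier coefficients of the product on the concentric cube of side $3$. Integration by parts shows that the linear form $f\mapsto\hat f(l)$ has norm at most $Cw_Q(1+|l|)^{-q}$ on $\bH$. By Minkowski's inequality and Parseval's identity,
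\[
\Big(\sum_k\|f_k\|_{\cC^3(Q)}^2\Big)^{1/2}\le C\sum_l(1+|l|)^3\Big(\sum_k|\hat f_k(l)|^2\Big)^{1/2}\le Cw_Q,
\]
because $q-3>d_0$. Thus $\sum_k|f_k|_3^2\le C\sum_Q(w_Q/\rho_Q)^2$, which is finite by the choice of $\rho$.

Since $p/4>1$, Kolmogorov's criterion shows that each sequence $(Y_N(f_k))_N$ is tight and that $\bE\sup_tY_{N,t}(f_k)^2\le C|f_k|_3^2$. With $(f_k^*)$ the dual basis, the series $\sum_kY_N(f_k)f_k^*$ therefore converges in mean square in $\cC([0,T],\bH')$, uniformly in $N$. Its partial sums are tight, hence so is its sum. The sum represents $Y_N$ on all of $\cC_c^\infty$, since $|f|_3\le C\|f\|_{\bH}$ by Sobolev's inequality.
\end{proof}

\subsection{Tightness of the fluctuation processes}
\begin{proposition}\label{prop:tight}
The sequence $(\eta_N,\cH_N,\cM_N)$ is tight in $\cC([0,T],\bV'\times\bW'\times\bV')$.
\end{proposition}
\begin{proof}
We check the bounds of Lemma~\ref{lem:criterion}. Proposition~\ref{prop:closure}, Lemma~\ref{lem:linear} and \eqref{eq:ops} give $\|\cro{\cH_{N,t}}{g}\|_p\le C|g|_2$. So the bounds at time $0$ hold, and the integrand in \eqref{eq:ito} has $L^p$ norm at most $C|f|_3$. The Burkholder-Davis-Gundy inequality gives
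\begin{equation}\label{eq:Mbound}
\|\cM_{N,t}f-\cM_{N,s}f\|_p\le Ca_NN^{-1/2}|f|_1\,|t-s|^{1/2}.
\end{equation}
Hence $\|\cro{\eta_{N,t}-\eta_{N,s}}{f}\|_p\le C|f|_3|t-s|^{1/2}$, which settles $\cM_N$ and $\eta_N$.

Let now $g\in\cC_c^\infty$ with $|g|_3\le1$. We bound $I:=\|\cro{\cH_{N,t}-\cH_{N,s}}{g}\|_p$ in two ways. By \eqref{eq:closure}, up to an error $C/a_N$ in $L^p$, the increment equals
\[
\cro{\eta_{N,t}-\eta_{N,s}}{\Pi_tg}+\cro{\eta_{N,s}}{(\Pi_t-\Pi_s)g}+b_N\cro{D_t-D_s}{g}.
\]
By \eqref{eq:intertwine}, $|(\Pi_t-\Pi_s)g|_1^++|\cro{D_t-D_s}{g}|\le C|t-s|$. Therefore
\[
I\le C\big(|t-s|^{1/2}+a_N^{-1}\big).
\]
On the other hand, $a_N^{-1}\cro{\cH_N}{g}$ is a combination, of total mass $\sigma_N+\sigma$, of terms $g(\tau_i,\tau_j)$ with $i\neq j$ and of conditional expectations of $g(\tau_i,\bar z,\tx)$, where $\bar z$ is an independent copy of the nonlinear process. By \eqref{eq:rho}, the drift and diffusion coefficients of $g(\tau_i,\tau_j)$ and $g(\tau_i,\bar z,\tx)$ are bounded in $L^p$. Therefore
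\[
I\le Ca_N|t-s|^{1/2}.
\]
Use the first bound if $|t-s|^{1/4}\ge a_N^{-1}$ and the second one otherwise. In both cases $I\le C|t-s|^{1/4}$.
\end{proof}

\section{Convergence of the fluctuation processes}\label{sec:conv}
Let $(\eta,\cH,\cM)$ be the limit in law of $(\eta_N,\cH_N,\cM_N)$ along a subsequence.

\subsection{The initial value and the martingale part}
\begin{proposition}\label{prop:noise}
If $\alpha>\frac12$, then $\eta_0=0$ and $\cM=0$. If $\alpha<\frac12$, then $(\eta_0,\cM)$ has the law described in Theorem~\ref{th:sub}.
\end{proposition}
\begin{proof}
For $f\in\cC_c^\infty$, the variable $X_N:=\cro{\eta_{N,0}}{f}$ equals
\[
\frac{a_N}{2N}\sum_i\big(f(\tau_{i,0})-\bE f(\tau_{i,0})\big)+O(a_N/N),
\]
with independent bounded summands. If $\alpha>\frac12$, then $a_N^2/N\to0$, and the claim follows from this and \eqref{eq:Mbound}.

If $\alpha<\frac12$, Lindeberg's theorem shows that $X_N$ is asymptotically centered Gaussian, with the variance in \eqref{eq:cov}. Take a finite sum $Z_N=\sum_k\cM_{N,t_k}f_k$ with $f_k\in\cC_c^\infty$, and set $\varphi_s:=\sum_k\mathbf 1_{s\le t_k}f_k$. Then $Z_N$ is the terminal value of a continuous martingale with total bracket $A_N=\frac12\int_0^T\cro{\nu_{N,s}}{|\nabla_\theta\varphi_s|^2}\dd s$. The $A_N$ are uniformly bounded, and by Lemma~\ref{lem:linear} they converge in $L^1$ to $A:=\frac12\int_0^T\cro{\nu_s}{|\nabla_\theta\varphi_s|^2}\dd s$. The exponential martingale gives $\bE e^{\ii X_N+\ii Z_N+A_N/2}=\bE e^{\ii X_N}$, whence
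\[
\bE e^{\ii X_N+\ii Z_N}=e^{-A/2}\,\bE e^{\ii X_N}+o(1).
\]
This identifies the joint law, including the independence.
\end{proof}

\subsection{Identification of the limit}
By (D), for a fixed test function, every term in \eqref{eq:ito} and \eqref{eq:closure} is a continuous functional of $(\eta_N,\cH_N,\cM_N)$. Hence $(\eta,\cH,\cM)$ satisfies \eqref{eq:ito}, and
\begin{equation}\label{eq:Hlimit}
\cro{\cH_t}{g}=\cro{\eta_t}{\Pi_tg}+b\cro{D_t}{g},\qquad g\in\cC_b^q.
\end{equation}
These identities hold almost surely for all times and test functions at once, by continuity and (D) from a countable family. Taking $g=\Phi f$, we get in both regimes
\begin{equation}\label{eq:limit}
\eta_t=\eta_0+\int_0^t\big(\cL_s^*\eta_s+b\,\Phi^*D_s\big)\dd s+\cM_t.
\end{equation}

\subsection{A uniqueness result}
Call a family of test functions $(\varphi_s)$ \emph{admissible} if it vanishes when the disorder variables leave a fixed compact set, and if the derivatives of $\varphi_s$ up to order $q+2$ and of $\partial_s\varphi_s$ up to order $q$ are bounded and jointly continuous. By (D), the deterministic equations below extend from $\cC_c^\infty$ to each $\varphi_s$. Also by (D), $s\mapsto\varphi_s$ is $\cC^1$ in $\bV$ or $\bW$, and its images under the operators in these equations are continuous. By the product rule, the equations may thus be tested against $(\varphi_s)$, with $\partial_s$ added to the operator.

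Let $\Theta_{s,t}(z)$ solve $\mathrm d\Theta=v_t(\Theta,\omega)\dd t+\mathrm dB_t$ with $\Theta_{s,s}(z)=\theta$, and set
\[
G_{s,t}f(\tau):=\bE f(\Theta_{s,t}(z),\omega,x),\qquad f\in\cC_c^\infty.
\]
After subtracting $B$, the equation for $\Theta$ is an ordinary differential equation. So the derivatives of $\Theta_{s,t}$ in $z$ of orders $1$ to $q+2$ are continuous, with deterministic bounds for bounded $\omega$. The Markov property and It\^o's formula give the backward equation $(\partial_s+L_s)G_{s,t}f=0$. Hence $(G_{s,t}f)_{s\le t}$ is admissible. By the one-sided Lipschitz condition, $\Theta_{s,t}$ is Lipschitz in $\theta$ uniformly in $\omega\in\bbY$, so that
\begin{equation}\label{eq:gradient}
\sup|\nabla_\theta G_{s,t}f|\le C\sup|\nabla_\theta f|.
\end{equation}

\begin{proposition}\label{prop:unique}
If $u\in\cC([0,T],\bV')$ solves $u_t=\int_0^t\cL_s^*u_s\dd s$, then $u=0$.
\end{proposition}
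\begin{proof}
Fix $k\in\bbZ$, let $\epsilon(x):=e^{2\pi\ii kx}$, and consider the continuous function
\[
M(t):=\sup\big\{|\cro{u_t}{h\epsilon}|:\ h=h(z),\ \|h\|_{\cC_b^q}\le1\big\}.
\]
For $h\in\cC_c^\infty$, testing against $G_{s,t}(h\epsilon)=(G_{s,t}h)\epsilon$ gives
\[
\cro{u_t}{h\epsilon}=\int_0^t\cro{u_s}{\Pi_s\Phi G_{s,t}(h\epsilon)}\dd s=\int_0^t\cro{u_s}{h_s\epsilon}\dd s,
\]
where
\[
h_s(\tz):=\int_\bbS\Psi(y,0)\epsilon(y)\dd y\ \int\nabla_\theta G_{s,t}h(z)\cdot\Gamma(z,\tz)\,\xi_s(\mathrm dz).
\]
All derivatives in $\tz$ fall on $\Gamma$, so $\|h_s\|_{\cC_b^q}\le C\sup|\nabla_\theta h|$ by \eqref{eq:gradient}. Thus $|\cro{u_t}{h\epsilon}|\le C\sup|\nabla_\theta h|\int_0^tM(s)\dd s$. Approximating $h\in\cC_b^q$ by means of (D), we obtain $M(t)\le C\int_0^tM(s)\dd s$, so $M=0$. As $k$ and $h$ vary, the functions $h\epsilon$ span a dense subspace of the complexification of $\bV$.
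\end{proof}

\subsection{Convergence when $\alpha<\frac12$}
\begin{proof}[Proof of Theorem~\ref{th:sub}]
Here $b=0$, so \eqref{eq:limit} is \eqref{eq:sub}. Proposition~\ref{prop:unique} gives pathwise uniqueness. Two solutions whose data $(\eta_0,\cM)$ have the same law can be realized on one space with equal data, by taking them conditionally independent given the data. They then coincide, which proves uniqueness in law. By Proposition~\ref{prop:noise}, all subsequential limits of the tight sequence $(\eta_N)$ have the same law.
\end{proof}

\subsection{Convergence when $\alpha>\frac12$}\label{sec:super}
\begin{proof}[Proof of Theorem~\ref{th:super}]
By Proposition~\ref{prop:noise}, \eqref{eq:limit} is now \eqref{eq:closed}. Proposition~\ref{prop:unique} determines $\eta$, and \eqref{eq:Hlimit} determines $\cH$. The whole sequence therefore converges in probability to this deterministic pair.

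The first equation of \eqref{eq:super} is the limit of \eqref{eq:ito}. Test it against the admissible family $(\Pi_sg)$, for $g\in\cC_c^\infty$. By \eqref{eq:intertwine},
\[
\cro{\eta_t}{\Pi_tg}=\int_0^t\big(\cro{\eta_s}{\Pi_s\sA_sg}+\cro{\cH_s}{\Phi\Pi_sg}\big)\dd s.
\]
Adding $b\cro{D_t}{g}=b\cro{D_0}{g}+b\int_0^t\cro{D_s}{\sA_sg}\dd s$ and using \eqref{eq:Hlimit} gives the second equation.

It remains to show that the difference $(u,K)$ of two solutions of \eqref{eq:super} vanishes. Fix $t$ and $g=f_1\otimes f_2$ with $f_1,f_2\in\cC_c^\infty$, and let $g_s:=G_{s,t}f_1\otimes G_{s,t}f_2$. Then $(\partial_s+\sA_s)g_s=0$. Moreover $\Pi_sg_s=G_{s,t}\Pi_tg$, because $\int G_{s,t}f_1(z,x)\,\xi_s(\mathrm dz)$ does not depend on $s$ and $G_{s,t}$ commutes with multiplication by functions of $x$. Test the second equation against $g_s$ and the first against $G_{s,t}\Pi_tg$:
\[
\cro{K_t}{g}=\int_0^t\cro{K_s}{\Phi\Pi_sg_s}\dd s=\cro{u_t}{\Pi_tg}.
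\]
By linearity and (D), $\cro{K_t}{g}=\cro{u_t}{\Pi_tg}$ for all $g\in\cC_b^q$, in particular for $g=\Phi f$. The first equation becomes $u_t=\int_0^t\cL_s^*u_s\dd s$. So $u=0$, and then $K=0$.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prop:closure}}\label{sec:closure}
Fix $t$ and assume $|g|_2\le1$. We write $X\approx Y$ when $\|X-Y\|_p\le Ca_N^{-2}$. Recall that $N^{-1}\le a_N^{-2}$ and $|\sigma_N-\sigma|\le Ca_N^{-1}$. By the definitions,
\[
\cro{\cH_N}{g}-\cro{\eta_N}{\Pi g}=a_N\cro{(\nu_N-\nu)^{\otimes2}}{\Psi g},
\]
and
\[
(\nu_N-\nu)^{\otimes2}=\nu_N\otimes J-\nu\otimes J+J\otimes U+U\otimes U.
\]
It suffices to show that, tested against $\Psi g$, the first term is $\approx(\sigma_N-\sigma)\cro{D}{g}$ and the others are $\approx0$.

\medskip\noindent\emph{The terms containing $J$.}
Let $g_1(z,x):=\int g(z,x,\tz,x)\,\xi(\mathrm d\tz)$, so that $|g_1|_1\le C$ and $\cro{\nu}{g_1}=\cro{D}{g}$. When $x$ is a lattice site, \eqref{eq:quadrature} gives
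\begin{equation}\label{eq:J}
\Big|\int\Psi(x,\tx)g(\tau,\ttau)\,J(\mathrm d\ttau)-(\sigma_N-\sigma)g_1(\tau)\Big|\le\frac{C\rho(z)}N.
\end{equation}
Integrate against $\nu_N$, then use \eqref{eq:rho} and Lemma~\ref{lem:linear}:
\[
\cro{\nu_N\otimes J}{\Psi g}\approx(\sigma_N-\sigma)\cro{\nu_N}{g_1}\approx(\sigma_N-\sigma)\cro{D}{g}.
\]
The measure $U$ is also carried by lattice sites. So \eqref{eq:J} with the variables exchanged gives $\cro{J\otimes U}{\Psi g}\approx(\sigma_N-\sigma)\cro{U}{g_2}\approx0$, where $g_2(\tz,\tx):=\int g(z,\tx,\tz,\tx)\,\xi(\mathrm dz)$. Finally, $\cro{\nu\otimes J}{\Psi g}=\cro{J}{\Pi g}\approx0$ by Lemma~\ref{lem:linear}.

\medskip\noindent\emph{The term $U\otimes U$.}
Center $g$ in both variables:
\[
g^\circ(\tau,\ttau):=\iint g(z',x,z'',\tx)\,(\delta_z-\xi)(\mathrm dz')\,(\delta_{\tz}-\xi)(\mathrm dz'').
\]
Then $|g^\circ|_2\le C$ and $\cro{U\otimes U}{\Psi g}=\frac1{2N}\sum_{i\ne j}\psi_{ij}g^\circ(\tau_i,\tau_j)$. Both $g^\circ$ and $\nabla_\theta g^\circ$ have zero $\xi$-mean in $\tz$, and both $g^\circ$ and $\nabla_{\ttheta}g^\circ$ have zero $\xi$-mean in $z$. Taylor's formula reads
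\[
g^\circ(\tau_i,\tau_j)=g^\circ(\bar\tau_i,\bar\tau_j)+e_i\cdot\nabla_\theta g^\circ(\bar\tau_i,\bar\tau_j)+e_j\cdot\nabla_{\ttheta}g^\circ(\bar\tau_i,\bar\tau_j)+R_{ij},
\]
with $|R_{ij}|\le C\rho_i\rho_j(|e_i|^2+|e_j|^2)$. We sum each order against the weights $\psi_{ij}/2N$, whose total mass is $\sigma_N\le C$.

For the remainder, H\"older's inequality, \eqref{eq:rho} and Lemma~\ref{lem:coupling} give $R_{ij}\approx0$.

For the first order, fix $i$. Given $\bar z_i$, the vectors $\nabla_\theta g^\circ(\bar\tau_i,\bar\tau_j)$, $j\ne i$, are independent and centered. By \eqref{eq:burk}, \eqref{eq:rho} and Lemma~\ref{lem:Psi},
\begin{equation}\label{eq:row}
\Big\|\sum_j\psi_{ij}\nabla_\theta g^\circ(\bar\tau_i,\bar\tau_j)\Big\|_{p_0}\le C\Big(\sum_j\psi_{ij}^2\Big)^{1/2}\le\frac C{a_N}.
\end{equation}
The product of this sum with $e_i$ is $\approx0$ by H\"older's inequality and Lemma~\ref{lem:coupling}. No independence between the two factors is needed. The term in $e_j$ is symmetric.

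For the order zero, the variables $X_i:=\sum_{j<i}\psi_{ij}g^\circ(\bar\tau_i,\bar\tau_j)$, $1\le i\le2N$, are martingale differences for the filtration generated by $\bar z_1,\dots,\bar z_i$. As in \eqref{eq:row}, $\|X_i\|_p\le C/a_N$. A second use of \eqref{eq:burk} gives
\[
\Big\|\frac1{2N}\sum_iX_i\Big\|_p\le\frac C{\sqrt N\,a_N}\le\frac C{a_N^2}.
\]
The sum over $j>i$ is symmetric. Hence $\cro{U\otimes U}{\Psi g}\approx0$.\qed

\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:compare}
By \eqref{eq:exponents}, $\frac{m+1}2<\gamma$ and $\frac{n+1}2+\iota\le\gamma$. Under \eqref{eq:LSmoments}, $\rho_+$ is thus the product of a function bounded in $L^r(\xi_t)$ for some $r>8$ and of a function bounded in $L^8(\xi_t)$. H\"older's inequality gives (A3).

For the second claim, since $\cC_c^\infty$ is dense and the spaces are separable, it is enough to check that the operators map $\bV_0$ or $\bW_0$ into $\bV$ or $\bW$ with norms bounded in $t$. The operators $L_t$ and $\sA_t$ cost two derivatives and a factor $(1+|\omega|)^\iota$ or $(1+|\tomega|)^\iota$. The change of weights absorbs this factor, because $\iota\le\gamma$ and $|\theta|^{m+1}|\omega|^\iota\le|\theta|^{2m+2}+|\omega|^{2\iota}\le Cw$.

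For the other operators, Sobolev's inequality bounds the derivatives of order at most $q+1$ of a unit vector of $\bV_0$ or $\bW_0$ by a constant times the weight of that space, since $3(P+2)-(q+1)>P$. The derivatives of order at most $q$ of $\Pi_t\Phi f$ are then bounded, which suffices by (D). Those of $\Phi f$ and $\Phi\Pi_tg$ are at most
\[
Cw\,(1+|\theta|+|\ttheta|)^{-\gamma}(1+|\omega|+|\tomega|)^{-\gamma},
\]
where $w$ is the weight of $\bW$. This suffices because $\gamma>\max(m,n)$.\qed

\end{document}
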